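\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title[The ribbon order for three-manifolds with boundary]{Ribbon homology cobordism is a partial order for three-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that ribbon rational homology cobordism is a partial order on compact oriented three-manifolds with arbitrary boundary, taken up to orientation-preserving diffeomorphism relative to the boundary. This follows from a rigidity theorem: if the fundamental group of the upper end injects into that of the cobordism, then the two ends are diffeomorphic relative to their boundary. We deduce that ribbon concordance is a partial order on the isotopy classes of spatial graphs, of tangles, and of links in any closed aspherical three-manifold.
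\end{abstract}

\maketitle

\section{Introduction}

A four-dimensional cobordism is called ribbon if it can be built with handles of index one and two only. Unlike homology cobordism, ribbon homology cobordism has a direction, and the first question about it is whether it is antisymmetric. For ribbon concordance of knots in $S^3$ this was conjectured by Gordon \cite{Gordon} and proved by Agol \cite{Agol}. Dunkerley \cite{Dunkerley} extended Agol's theorem to links in $S^3$.

Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} studied ribbon rational homology cobordisms between general compact three-manifolds, and conjectured antisymmetry for closed ones. Friedl, Misev and Zentner \cite{FMZ} proved this for closed irreducible manifolds, with control of the orientation in the aspherical case; see also Huber \cite{Huber}. The conjecture for all closed oriented manifolds was recently proved by Ghanem \cite{Ghanem}.

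These results leave open the question for manifolds with general boundary. This is the setting needed for links in manifolds other than $S^3$, for spatial graphs and for tangles. For such applications it is not enough to find a diffeomorphism between the ends: one has to prescribe it on the boundary. In the present paper we settle this question. The boundary may have any number of components of any genus, it may be compressible, and the manifolds may be reducible.

\subsection{Main results}
Three-manifolds are smooth, compact, oriented and, unless otherwise stated, connected. A \emph{ribbon homology cobordism} always has rational coefficients; see Definition~\ref{def:ribbon}. Such a cobordism from $Y_-$ to $Y_+$ is a product along the boundary, and so it identifies $\partial Y_-$ and $\partial Y_+$ with a single surface $\Sigma$. We say that it has \emph{equal ends} if there is an orientation-preserving diffeomorphism $Y_-\to Y_+$ which is the identity on $\Sigma$.

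\begin{Thm}\label{thm:order}
Let $W$ be a ribbon homology cobordism from $Y_-$ to $Y_+$. If there is also a ribbon homology cobordism from $Y_+$ to a manifold diffeomorphic to $Y_-$, then $W$ has equal ends.
\end{Thm}

Thus, for every closed oriented surface $\Sigma$, we obtain a partial order on the three-manifolds bounded by $\Sigma$. The second cobordism need not be compatible with the first along the boundary. Hence the relation remains antisymmetric when the parametrisation of the boundary is forgotten.

The main step is the following rigidity theorem, which involves a single cobordism. For ribbon concordances of knots it is due to Gordon \cite[Lemma~3.2]{Gordon}.

\begin{Thm}\label{thm:rigid}
Let $W$ be a ribbon homology cobordism from $Y_-$ to $Y_+$. If the map $\pi_1(Y_+)\to\pi_1(W)$ is injective, then $W$ has equal ends.
\end{Thm}

Together with Agol's argument, it excludes more general cycles than those in Theorem~\ref{thm:order}.

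\begin{Thm}\label{thm:cycle}
Let $Y_0,Y_1,\dots,Y_m=Y_0$ be three-manifolds. Suppose that for each $0\le j<m$ we are given either a ribbon homology cobordism from $Y_j$ to $Y_{j+1}$, or an epimorphism $\pi_1(Y_{j+1})\to\pi_1(Y_j)$. Then all the cobordisms have equal ends and all the epimorphisms are isomorphisms.
\end{Thm}

Theorem~\ref{thm:order} is the case of two cobordisms. It contains the antisymmetry theorems of \cite{Dunkerley} and \cite{Ghanem}, which are not used in the proof.

\subsection{Applications}
The following corollaries are proved in Section~\ref{sec:applications}, where ribbon concordance of graphs is defined.

\begin{Cor}\label{cor:graphs}
Let $L_-$ and $L_+$ be links, tangles or spatial graphs in a three-manifold $Y$, each ribbon concordant to the other.
\begin{enumerate}
\item There is an orientation-preserving diffeomorphism of $Y$ which fixes $\partial Y$ pointwise and takes $L_-$ to $L_+$.
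\item If $Y$ is $S^3$ or $D^3$, then $L_-$ and $L_+$ are isotopic relative to $\partial Y$.
\item If $Y$ is closed and aspherical and $L_\pm$ are links, then they are isotopic.
\end{enumerate}
\end{Cor}

Degree one maps give another well-known way of comparing three-manifolds. The two orders can be merged.

\begin{Cor}\label{cor:mixed}
Let $\preceq$ be the smallest transitive relation on closed three-manifolds such that $Y\preceq Y'$ whenever there is a ribbon homology cobordism from $Y$ to $Y'$ or a degree one map $Y'\to Y$. If $Y$ is aspherical and $Y\preceq Y'\preceq Y$, then $Y$ and $Y'$ are orientation-preservingly diffeomorphic.
\end{Cor}

\subsection{Comments on the proof and on the statements}
Under the hypothesis of Theorem~\ref{thm:rigid}, the cobordism induces an injection $f\colon\pi_1(Y_-)\to\pi_1(Y_+)$. For closed aspherical ends it is an isomorphism, as shown in \cite{FMZ}. In general it is not, and $W$ need not be an $h$-cobordism; see Example~\ref{ex:self}. The diffeomorphism therefore has to be assembled from pieces.

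The spherical summands are the delicate ones, because they are not determined by their homotopy type. We compare them through their $\rho$-invariants. For this we need $W$ to be a homology cobordism with suitable twisted coefficients. We find such coefficients by applying Sard's theorem to the map induced by $f$ on representation spaces (Proposition~\ref{prop:acyclic}).

Our results concern antisymmetry only. They do not exclude infinite descending chains.

\section{Preliminary material}

\subsection{Ribbon homology cobordisms}

\begin{defn}\label{def:ribbon}
A \emph{ribbon cobordism} from $Y_-$ to $Y_+$ is a four-manifold $W$ obtained from $Y_-\times[0,1]$ by attaching $1$-handles and then $2$-handles to the interior of the top face, the resulting top face being $Y_+$. Thus
\[\partial W=-Y_-\cup(\Sigma\times[0,1])\cup Y_+,\qquad \Sigma=\partial Y_-=\partial Y_+ .\]
It is a \emph{ribbon homology cobordism} if $H_*(W,Y_-;\Q)=0$. By duality, $H_*(W,Y_+;\Q)=0$ as well.
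\end{defn}

We write $G_\pm=\pi_1(Y_\pm)$ and denote by $\iota_\pm\colon G_\pm\to\pi_1(W)$ the maps induced by the inclusions. Three-manifold groups are residually finite, by work of Hempel and geometrisation; see \cite{AFW}. In particular, their finite-dimensional unitary representations separate elements. The next proposition comes from \cite{Gordon} and \cite{DLVW}.

\begin{Prop}\label{prop:basic}
Let $W$ be a ribbon homology cobordism. Then $\iota_+$ is surjective, every representation $G_-\to U(N)$ extends to $\pi_1(W)$, and $\iota_-$ is injective.
\end{Prop}
\begin{proof}
Seen from $Y_+$, the handles have index two and three, which gives the first claim. The homological condition says that
\[\pi_1(W)=\langle G_-,x_1,\dots,x_k\mid w_1,\dots,w_k\rangle,\]
where the matrix of exponent sums of the $x_i$ in the $w_j$ has non-zero determinant. Gerstenhaber and Rothaus \cite[Theorem~1]{GR} proved that any such system of equations with coefficients in a compact connected Lie group has a solution in that group. This gives the second claim, and the third follows from residual finiteness.
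\end{proof}

\subsection{Three-manifolds and free products}\label{sec:facts}
We do not distinguish between homeomorphisms and diffeomorphisms of three-manifolds. We will use the following classical results.

\begin{enumerate}
\item[(T1)] A three-manifold without spherical boundary components is a connected sum of prime manifolds. For closed manifolds the summands are unique up to orientation-preserving diffeomorphism \cite[Chapter~3]{Hempel}. By geometrisation, a closed prime manifold other than $S^3$ is $S^1\times S^2$, or aspherical, or \emph{spherical}. The last term means $S^3/\Gamma$ for a non-trivial finite group $\Gamma\subset SO(4)$ acting freely.

\item[(T2)] The fundamental group of an irreducible three-manifold with empty or incompressible boundary is freely indecomposable \cite[Theorem~7.1]{Hempel}, and it is not infinite cyclic.

\item[(T3)] Every isomorphism between the fundamental groups of closed aspherical three-manifolds is induced by a diffeomorphism. Spherical manifolds with isomorphic non-cyclic fundamental groups are diffeomorphic, possibly by an orientation-reversing map. See \cite[Theorem~2.1.2]{AFW}.

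\item[(T4)] Let $P$ and $P'$ be irreducible three-manifolds, not balls, with non-empty incompressible boundary. Let $h\colon(P,\partial P)\to(P',\partial P')$ be injective on $\pi_1$ and a local homeomorphism on $\partial P$. Then $h$ is homotopic relative to $\partial P$ either to a covering map, or to a map with image in $\partial P'$. In the second case $P$ is the product of a closed surface and an interval \cite[Theorem~6.1]{Waldhausen}.

\item[(T5)] Homotopic diffeomorphisms of a closed aspherical three-manifold are isotopic. This combines geometrisation with \cite{Waldhausen,Scott,BO,GMT}.
\end{enumerate}

We also need two properties of a free product $G_1*\dots*G_n$. The first follows from the Kurosh subgroup theorem and the second from the normal form.
\begin{enumerate}
\item[(F1)] A freely indecomposable subgroup which is not infinite cyclic is conjugate into some $G_i$.
\item[(F2)] If $gG_ig^{-1}\cap G_j\neq\{1\}$, then $i=j$ and $g\in G_i$.
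\end{enumerate}

\subsection{Rho invariants}\label{sec:rho}
Atiyah, Patodi and Singer \cite[Section~2]{APS} associate a real number $\rho(Y,\beta)$ to a closed oriented three-manifold $Y$ and a unitary representation $\beta$ of $\pi_1(Y)$. It depends only on the isomorphism class of $\beta$, is additive under direct sums, vanishes for trivial representations, and changes sign with the orientation. If $X$ is a compact oriented four-manifold and $\beta$ is a unitary representation of $\pi_1(X)$, then
\begin{equation}\label{eq:aps}
\rho(\partial X,\beta)=\dim\beta\cdot\sign(X)-\sign_\beta(X),
\end{equation}
where $\sign_\beta$ is the signature with twisted coefficients.

Each signature vanishes when the corresponding second homology group comes from the boundary. This applies to $S^1\times D^3$, and to the cobordism from $Y_1\sqcup Y_2$ to $Y_1\#Y_2$ given by a $1$-handle. Hence $\rho$ vanishes on $S^1\times S^2$ and is additive under connected sums.

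Suppose that $\Gamma\subset SO(4)$ acts freely on $S^3$. An element $g\ne1$ rotates two orthogonal planes through angles $\theta_1$ and $\theta_2$, where the planes are oriented so as to give the orientation of $\R^4$. Set
\[c(g)=\cot(\theta_1/2)\cot(\theta_2/2).\]
This is a real class function on $\Gamma\setminus\{1\}$ with $c(g^{-1})=c(g)$. By \cite[Proposition~2.12]{APS} we have, up to a universal sign,
\begin{equation}\label{eq:spaceform}
\rho(S^3/\Gamma,\beta)=\frac1{|\Gamma|}\sum_{g\ne1}c(g)\big(\tr\beta(g)-\dim\beta\big).
\end{equation}

\section{Cycles of cobordisms}\label{sec:cycles}

In this section we reduce Theorem~\ref{thm:cycle} to Theorem~\ref{thm:rigid}. The method and the following lemma are due to Agol \cite{Agol}.

\begin{Lem}\label{lem:agol}
Let $X\subset Z$ be real algebraic sets. If there is a polynomial surjection $p\colon X\to Z$, then $X=Z$.
\end{Lem}
\begin{proof}
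Put $X_0=Z$ and $X_{k+1}=p^{-1}(X_k)$, so that $X_1=X$. This is a descending sequence of algebraic sets, and therefore it stabilises. Since $p$ is surjective, $p(X_{k+1})=X_k$. So, for $k\geq1$, the equality $X_{k+1}=X_k$ implies $X_k=X_{k-1}$. It follows that $X_1=X_0$.
\end{proof}

For a finitely generated group $G$, we regard $R_N(G)=\Hom(G,U(N))$ as a real algebraic set. Homomorphisms induce polynomial maps, and epimorphisms induce inclusions of algebraic subsets.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}, assuming Theorem~\ref{thm:rigid}]
Let $q_j\colon\pi_1(Y_{j+1})\to H_j$ be the map $\iota_+$ if the $j$-th step is a cobordism, and the given epimorphism otherwise. In both cases $R_N(H_j)$ is an algebraic subset of $R_N(\pi_1(Y_{j+1}))$ with a polynomial surjection onto $R_N(\pi_1(Y_j))$. For a cobordism this is Proposition~\ref{prop:basic}.

We compose these partially defined maps once around the cycle, starting with the $j$-th. The composition is defined on an algebraic subset of $R_N(H_j)$ and maps it onto $R_N(\pi_1(Y_{j+1}))$. Lemma~\ref{lem:agol} gives $R_N(H_j)=R_N(\pi_1(Y_{j+1}))$.

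Thus every finite-dimensional unitary representation of $\pi_1(Y_{j+1})$ kills $\ker q_j$. By residual finiteness $q_j$ is injective, and Theorem~\ref{thm:rigid} applies to each cobordism.
\end{proof}

\section{Rigidity for closed manifolds}\label{sec:closed}

From now until the end of Section~\ref{sec:boundary}, $W$ is a ribbon homology cobordism for which $\iota_+$ is injective. We identify $\pi_1(W)$ with $G_+$ and write $f\colon G_-\to G_+$ for $\iota_-$. By Proposition~\ref{prop:basic}, $f$ is injective and
\begin{equation}\label{eq:onto}
f^*\colon R_N(G_+)\to R_N(G_-)\quad\text{is surjective for every }N.
\end{equation}
In this section we assume that $\Sigma=\emptyset$.

\subsection{Matching the summands}
Fix prime decompositions of $Y_\pm$. Let $\mathcal P_\pm$ be the set of aspherical and spherical summands, and let $r_\pm$ be the number of summands $S^1\times S^2$. Then $G_\pm$ is the free product of the groups $\pi_1(P)$, $P\in\mathcal P_\pm$, and a free group of rank $r_\pm$.

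By (T2), (F1) and (F2), for every $P\in\mathcal P_-$ there is a unique $\sigma(P)\in\mathcal P_+$ such that the restriction of $f$ to $\pi_1(P)$ is conjugate to an injection
\[f_P\colon\pi_1(P)\to\pi_1(\sigma(P)).\]
The group of an aspherical summand is infinite and torsion-free. Hence $\sigma$ takes aspherical summands to aspherical ones, and spherical summands to spherical ones.

As in \cite{FMZ}, we compare fundamental classes in group homology. The image of $[Y_\pm]$ in
\[H_3(G_\pm;\Z)=\bigoplus_{P\in\mathcal P_\pm}H_3(\pi_1(P);\Z)\]
is the sum of the images of the classes $[P]$. The class $[P]$ generates its summand, which is $\Z$ if $P$ is aspherical and $\Z/|\Gamma|$ if $P=S^3/\Gamma$. The two ends are homologous in $W$, and inner automorphisms act trivially on group homology. Therefore
\begin{equation}\label{eq:fund}
\sum_{\sigma(P)=P'}(f_P)_*[P]=[P']\quad\text{in }H_3(\pi_1(P');\Z)
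\end{equation}
for every $P'\in\mathcal P_+$. In particular $\sigma$ is surjective.

\begin{Lem}\label{lem:aspherical}
The map $\sigma$ is a bijection on aspherical summands. For each of them, $f_P$ is induced by an orientation-preserving diffeomorphism. Moreover $r_-=r_+$.
\end{Lem}
\begin{proof}
If $P$ is aspherical, then the image of $f_P$ has finite index. Otherwise $P$ would be homotopy equivalent to a non-compact covering of $\sigma(P)$, whose third homology vanishes.

Suppose that distinct aspherical summands $P_1$ and $P_2$ have the same image $P'$, and let $d$ be the index of the image of $f_{P_2}$. The group $\pi_1(P_1)$ is infinite and residually finite. So there is a unitary representation $\beta$ of $G_-$ which is trivial on $\pi_1(P_2)$ and has $|\beta(\pi_1(P_1))|>d$. By \eqref{eq:onto} we can write $\beta=\alpha\circ f$. Then $\alpha$ kills the image of $f_{P_2}$, and so $|\alpha(\pi_1(P'))|\le d$. But $\alpha(\pi_1(P'))$ contains a conjugate of $\beta(\pi_1(P_1))$, a contradiction.

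Equation \eqref{eq:fund} now says that $f_P$ is induced by a map of degree one. Hence it is surjective, and (T3) gives the diffeomorphism. The last claim follows from $b_1(Y_-)=b_1(Y_+)$.
\end{proof}

Write $r=r_\pm$, and let $\overline G_\pm$ be the quotient of $G_\pm$ by the normal closure of the aspherical factors. It is the free product of the finite factors and a free group of rank $r$. By Lemma~\ref{lem:aspherical}:
\begin{itemize}
\item[$(*)$] the kernel of $G_+\to\overline G_+$ is the normal closure of the images under $f$ of the aspherical factors of $G_-$.
\end{itemize}
So $f$ induces $\bar f\colon\overline G_-\to\overline G_+$. By \eqref{eq:onto} and $(*)$, the map
\[\bar f^*\colon R_N(\overline G_+)\to R_N(\overline G_-)\]
is surjective.

For a finite group $\Gamma$, the space $R_N(\Gamma)$ is a finite disjoint union of conjugation orbits. Thus
\[R_N(\overline G_\pm)=U(N)^r\times\prod_{S^3/\Gamma\in\mathcal P_\pm}R_N(\Gamma)\]
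is a finite disjoint union of closed manifolds, and $\bar f^*$ is smooth. A dimension count for free products similar to the next one appears in \cite{DLVW}.

\begin{Lem}\label{lem:spherical}
The map $\sigma$ is a bijection on spherical summands, and $f_P$ is an isomorphism for each of them.
\end{Lem}
\begin{proof}
Suppose that $\beta\in R_N(\Gamma)$ contains the irreducible representations of $\Gamma$, of dimensions $d_\lambda$, with multiplicities $m_\lambda$. Its orbit has dimension $N^2-\sum m_\lambda^2$. By the Cauchy--Schwarz inequality,
\[N^2=\Big(\sum m_\lambda d_\lambda\Big)^2\le|\Gamma|\sum m_\lambda^2,\]
with equality for multiples of the regular representation. Take $N$ divisible by the orders of all the finite factors. Then the largest dimension of a component of $R_N(\overline G_\pm)$ is $N^2(r+e_\pm)$, where
\[e_\pm=\sum_{S^3/\Gamma\in\mathcal P_\pm}\Big(1-\frac1{|\Gamma|}\Big).\]
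Since $\bar f^*$ is a smooth surjection, $e_+\ge e_-$.

Consider a summand $P'=S^3/\Gamma'$ of $Y_+$. If it has a single preimage $P=S^3/\Gamma$, then \eqref{eq:fund} gives a surjection $\Z/|\Gamma|\to\Z/|\Gamma'|$. The injection $f_P$ is then an isomorphism, and $P$ and $P'$ contribute equally to $e_-$ and $e_+$. If $P'$ has two or more preimages, they contribute at least $1$ to $e_-$, while $P'$ contributes less than $1$ to $e_+$. The inequality $e_+\ge e_-$ shows that the second case never occurs.
\end{proof}

We label the spherical summands $S_1^\pm,\dots,S_s^\pm$ so that $\sigma(S_j^-)=S_j^+$. Using $f_{S_j^-}$, we identify the fundamental groups of $S_j^-$ and $S_j^+$ with a single group $\Gamma_j$. This group has two free orthogonal actions on $S^3$. We denote by $c_j^\pm$ the corresponding functions from Section~\ref{sec:rho}.

\subsection{Acyclicity with twisted coefficients}
For $\alpha\in R_N(\overline G_+)$, let $\Ad\alpha\cong\alpha\otimes\bar\alpha$ be the unitary representation by conjugation on $V=\mathfrak u(N)\otimes\C$. We regard it as a local system on $W$.

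\begin{Prop}\label{prop:acyclic}
Given $\beta_j\in R_N(\Gamma_j)$ for $j=1,\dots,s$, there exists $\alpha\in R_N(\overline G_+)$ such that $\alpha|_{\Gamma_j}$ is conjugate to $\beta_j$ for all $j$ and
\[H_*(W,Y_-;\Ad\alpha)=0.\]
\end{Prop}
\begin{proof}
Let $C_\pm\subset R_N(\overline G_\pm)$ be the product of $U(N)^r$ and the orbits of the $\beta_j$. These two components have the same dimension. With our identifications, the restriction of $\bar f$ to each $\Gamma_j$ is conjugate to the inclusion, and so $(\bar f^*)^{-1}(C_-)=C_+$. Hence $\bar f^*\colon C_+\to C_-$ is surjective. By Sard's theorem its differential is an isomorphism at some point $\alpha\in C_+$.

The tangent space of $R_N(\overline G_\pm)$ at a representation is the space of cocycles $Z^1(\overline G_\pm;\mathfrak u(N))$ for the adjoint action. Indeed, cocycles on a free product are chosen independently on the factors, and on a finite group every cocycle is a coboundary, hence tangent to the orbit. The differential of $\bar f^*$ is the pull-back of cocycles. After complexifying, we find that
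\begin{equation}\label{eq:cocycles}
Z^1(\overline G_+;V)\to Z^1(\overline G_-;V)\quad\text{is injective.}
\end{equation}

For a connected complex $X$ with base point $*$, one has $H^1(X,*;V)=Z^1(\pi_1(X);V)$. The exact sequence of the triple $(W,Y_-,*)$ therefore gives
\[H^1(W,Y_-;V)=\{u\in Z^1(G_+;V): u\circ f=0\}.\]
Let $u$ be such a cocycle. The homomorphism
\[G_+\to V\rtimes GL(V),\qquad g\mapsto(u(g),\Ad\alpha(g)),\]
kills the images of the aspherical factors of $G_-$. By $(*)$ it factors through $\overline G_+$. So $u$ descends to $\overline G_+$, and \eqref{eq:cocycles} implies $u=0$.

The relative cochain complex given by the handles has the form $V^k\to V^k$, in degrees one and two. We have shown that this map is injective, and so it is bijective. The homology vanishes as well, because $V$ is self-dual.
\end{proof}

\begin{Cor}\label{cor:cot}
For every $j$ we have $c_j^-=c_j^+$.
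\end{Cor}
\begin{proof}
For a unitary representation $\beta$ of $\Gamma_j$, put
\[\delta_j(\beta)=\rho(S_j^+,\beta)-\rho(S_j^-,\beta).\]
Take $\beta_1,\dots,\beta_s$ and $\alpha$ as in Proposition~\ref{prop:acyclic}. Both $H_2(W;\Q)$ and $H_2(W;\Ad\alpha)$ come from the boundary. Thus \eqref{eq:aps} gives
\[\rho(Y_+,\Ad\alpha)=\rho(Y_-,\Ad\alpha\circ f).\]
Expand both sides over the prime summands. The aspherical terms cancel by Lemma~\ref{lem:aspherical}, and we are left with $\sum_i\delta_i(\beta_i\otimes\bar\beta_i)=0$.

Choosing $\beta_i$ trivial for $i\neq j$, we get $\delta_j(\beta\otimes\bar\beta)=0$ for every $\beta$. Applying this also to the sum of $\beta$ and a trivial line, we get
\[\delta_j(\beta)+\delta_j(\bar\beta)=0.\]
Define a class function on $\Gamma_j$ by $e(g)=c_j^+(g)-c_j^-(g)$ for $g\ne1$ and $e(1)=-\sum_{g\ne1}e(g)$. By \eqref{eq:spaceform}, up to the universal sign,
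\[\delta_j(\beta)=\frac1{|\Gamma_j|}\sum_{g\in\Gamma_j}e(g)\tr\beta(g).\]
Since $e(g^{-1})=e(g)$, we have $\delta_j(\bar\beta)=\delta_j(\beta)$. Hence $e$ is orthogonal to all characters, and so it vanishes.
\end{proof}

\subsection{Recognising the spherical summands}
The idea that the function $c$ determines a space form goes back to Atiyah and Bott \cite{AB}. We give a direct argument for the statement we need.

\begin{Lem}\label{lem:forms}
If two free orthogonal actions of a finite group $\Gamma$ on $S^3$ have the same function $c$, then the quotients are orientation-preservingly diffeomorphic.
\end{Lem}
\begin{proof}
Suppose first that $\Gamma$ is cyclic of order $p$. For $p\le2$ there is only one action, so let $p\geq3$ and $\zeta=e^{2\pi i/p}$. Up to conjugation in $SO(4)$, a generator acts on $\C^2$ by $(\zeta^a,\zeta^b)$ in the first action and by $(\zeta^{a'},\zeta^{b'})$ in the second. The exponents are units modulo $p$. The hypothesis says that
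\[(1+t^a)(1+t^b)(1-t^{a'})(1-t^{b'})=(1-t^a)(1-t^b)(1+t^{a'})(1+t^{b'})\]
for all $p$-th roots of unity $t\neq1$. This also holds for $t=1$, and hence in $\Z[t]/(t^p-1)$. After expansion it becomes
\[(t^a+t^b)(1+t^{a'+b'})=(t^{a'}+t^{b'})(1+t^{a+b}).\]
The monomial $t^a$ must occur on the right. So one of the congruences $a\equiv a'$, $a\equiv b'$, $b\equiv-a'$, $b\equiv-b'$ holds. In each case we can cancel a non-zero factor from
\[\cot\frac{\pi a}{p}\cot\frac{\pi b}{p}=\cot\frac{\pi a'}{p}\cot\frac{\pi b'}{p}.\]
We find that $(a',b')$ is congruent to $\pm(a,b)$ or $\pm(b,a)$. The maps $(z,w)\mapsto(w,z)$ and $(z,w)\mapsto(\bar z,\bar w)$ preserve the orientation of $\C^2$, so the two actions are conjugate in $SO(4)$.

Now suppose that $\Gamma$ is not cyclic. By (T3) the quotients are diffeomorphic, and we show that a diffeomorphism between them cannot reverse orientation. The classification of these groups \cite[Theorem~2]{Milnor} shows that $4$ divides $|\Gamma|$. The only involution acting freely is $-1$, and so $\Gamma$ has elements of order four.

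Identify $\R^4$ with the quaternions. An element $g$ of order four has $g^2=-1$. It is therefore left or right multiplication by an imaginary unit quaternion, and the sign of $c(g)=\pm1$ distinguishes the two types. Both types cannot occur in one free action, since their product would be an involution different from $-1$. By hypothesis the type is the same for the two actions.

Thus all the coverings with fundamental group $\Z/4$, of either quotient, are the same oriented lens space $\pm L(4,1)$. This lens space has no orientation-reversing diffeomorphism, as its linking form shows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} when $\Sigma=\emptyset$]
By Lemma~\ref{lem:aspherical}, the two ends have the same oriented aspherical summands and the same number of summands $S^1\times S^2$. By Lemma~\ref{lem:spherical}, Corollary~\ref{cor:cot} and Lemma~\ref{lem:forms}, they have the same oriented spherical summands.
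\end{proof}

\section{Rigidity for manifolds with boundary}\label{sec:boundary}

If $\Sigma$ has spherical components, we fill each of them with $D^3\times[0,1]$. This does not change the fundamental groups. By the disc theorem, an orientation-preserving diffeomorphism between the filled ends can be isotoped, relative to the remaining boundary, to be the identity on the added balls. So we may assume that $\Sigma$ is non-empty and has no spherical components.

Write
\begin{equation}\label{eq:prime}
Y_\pm=Q_1^\pm\#\cdots\#Q_{n_\pm}^\pm\#Z_\pm,
\end{equation}
where each $Q_i^\pm$ is irreducible with non-empty boundary and $Z_\pm$ is closed. We realise the sum by attaching the punctured summands to a single punctured three-sphere. Let $Q^\pm$ be the disjoint union of the $Q_i^\pm$, so that $\partial Q^\pm=\Sigma$.

\subsection{Compressing the boundary}
Both $\iota_-$ and $\iota_+$ are injective. Hence a loop in $\Sigma$ is null-homotopic in $Q^-$ if and only if it is so in $W$, if and only if it is so in $Q^+$. Choose a maximal family $\gamma$ of disjoint, essential, pairwise non-isotopic simple closed curves in $\Sigma$ with this property.

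By Dehn's lemma and an innermost disc argument, $\gamma$ bounds a family of disjoint discs in each of $Q^\pm$. We cut $Q^\pm$ along these discs and call the resulting components the \emph{pieces} of $Y_\pm$. The pieces are irreducible. For both signs, the union of their boundaries is the surface $\Sigma'$ obtained from $\Sigma$ by surgery along $\gamma$.

\begin{Lem}
Every piece is either a ball, or is aspherical with incompressible boundary components of positive genus.
\end{Lem}
\begin{proof}
An irreducible manifold with a spherical boundary component is a ball. Any other piece has infinite fundamental group, and is aspherical by the sphere theorem.

Suppose that an essential simple closed curve in $\Sigma'$ bounds a disc in a piece. After an isotopy it misses the discs added in the surgery, and so it lies in $\Sigma\setminus\gamma$. It is essential in $\Sigma$ and not isotopic to a curve of $\gamma$, since otherwise it would bound a disc in $\Sigma'$. This contradicts the maximality of $\gamma$.
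\end{proof}

The group $G_\pm$ is the free product of the groups of the pieces, the group $\pi_1(Z_\pm)$ and a free group. Each component $F$ of $\Sigma'$ gives injections $j_F^\pm\colon\pi_1(F)\to G_\pm$, defined up to conjugation. The group $\pi_1(F)$ is generated by loops in the complement of the surgery discs. This complement lies in $\Sigma$, and its inclusions into $Y_-$ and $Y_+$ are homotopic in $W$. Therefore
\begin{equation}\label{eq:peripheral}
f\circ j_F^-\ \text{ is conjugate to }\ j_F^+.
\end{equation}

\subsection{Matching the pieces}
We now apply Waldhausen's theorem, as Gordon does for knot exteriors in \cite{Gordon}.

\begin{Prop}\label{prop:pieces}
There is a diffeomorphism $Q^-\to Q^+$ which is the identity on $\Sigma$ and which induces $f$, up to conjugation, on the fundamental group of each piece.
\end{Prop}
\begin{proof}
Let $P$ be a piece of $Y_-$ which is not a ball. By (T2) and (F1), $f(\pi_1(P))$ is conjugate into one factor of the above decomposition of $G_+$. For each component $F$ of $\partial P$, it contains a conjugate of the non-trivial group $j_F^+(\pi_1(F))$, by \eqref{eq:peripheral}. So (F2) shows that this factor is the group of the piece of $Y_+$ containing $F$. In particular, all the components of $\partial P$ lie in the same piece $P'$ of $Y_+$.

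After a conjugation, $f$ restricts to an injection $f_P\colon\pi_1(P)\to\pi_1(P')$. By \eqref{eq:peripheral} and (F2) again, its restriction to each $\pi_1(F)$ is conjugate \emph{within $\pi_1(P')$} to the map induced by $F\subset P'$. Since $P'$ is aspherical, $f_P$ is induced by a map $h\colon P\to P'$ whose restriction to each $F$ is homotopic to the inclusion. By homotopy extension we may assume that $h$ is the identity on $\partial P$.

We apply (T4) to $h$. The second alternative is impossible: $P$ would have two boundary components, which $h$ sends to different components of $\partial P'$, whereas the image of $P$ is connected. So $h$ is homotopic relative to $\partial P$ to a covering map. This covering is injective on $\partial P$, which is the full preimage of $\partial P'$. Hence it is a diffeomorphism, and $\partial P=\partial P'$.

Every component of $\Sigma'$ of positive genus lies in such a piece $P$. We have therefore matched all the pieces of $Y_-$ and $Y_+$ other than balls. On both sides the balls correspond to the spherical components of $\Sigma'$, and the identity of such a sphere extends over the balls. All these diffeomorphisms are the identity on the surgery discs, and so they glue to a diffeomorphism $Q^-\to Q^+$.
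\end{proof}

This diffeomorphism preserves orientation, because it does so on the boundary of every component.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $H$ be a disjoint union of handlebodies with boundary $-\Sigma$. Then
\[\widehat W=W\cup_{\Sigma\times[0,1]}(H\times[0,1])\]
is a ribbon homology cobordism between the closed manifolds $\widehat Y_\pm=Y_\pm\cup_\Sigma H$. The groups $\pi_1(\widehat Y_+)$ and $\pi_1(\widehat W)$ are obtained from $G_+=\pi_1(W)$ by killing the same meridians. So $\pi_1(\widehat Y_+)\to\pi_1(\widehat W)$ is injective. By the closed case, $\widehat Y_-$ and $\widehat Y_+$ are orientation-preservingly diffeomorphic.

By \eqref{eq:prime}, $\widehat Y_\pm$ is the connected sum of $Z_\pm$ and the components of $Q^\pm\cup_\Sigma H$. These components agree for the two signs, by Proposition~\ref{prop:pieces}. Uniqueness of the prime decomposition now gives an orientation-preserving diffeomorphism $Z_-\to Z_+$.

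We have matched all the summands in \eqref{eq:prime} by orientation-preserving diffeomorphisms which are the identity on $\Sigma$. After isotopies supported in the interiors, they also match the balls used to form the sums. They then extend over the punctured three-sphere to the required diffeomorphism $Y_-\to Y_+$.
\end{proof}

By Section~\ref{sec:cycles}, this also completes the proofs of Theorems~\ref{thm:order} and~\ref{thm:cycle}.

\section{Applications and an example}\label{sec:applications}

\subsection{Ribbon concordance}
By a \emph{graph} in $Y$ we mean a tamely embedded finite graph, possibly with circle components, which meets $\partial Y$ only in univalent vertices. This includes links, tangles and string links.

We say that $L_-$ is \emph{ribbon concordant} to $L_+$ if, up to isotopy relative to $\partial Y$, the graph $L_+$ is obtained as follows. First add $k$ circles bounding disjoint discs in the complement of $L_-$. Then attach $k$ disjoint bands, away from the vertices, so that every new circle is joined to $L_-$ by a chain of bands. The trace of these moves is an embedding of $L_-\times[0,1]$ in $Y\times[0,1]$.

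The exterior $W$ of the trace is a ribbon cobordism between the exteriors $X_\pm$ of $L_\pm$. It has a $1$-handle for each circle and a $2$-handle for each band; see \cite[Section~3]{Gordon}. The bands form a tree when $L_-$ and each circle are regarded as vertices. Hence the matrix of exponent sums has determinant $\pm1$, and $W$ is a ribbon homology cobordism.

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Theorem~\ref{thm:order} gives a diffeomorphism $X_-\to X_+$ extending the identification of the boundaries through $W$. A regular neighbourhood of the trace is the product of a regular neighbourhood of $L_-$ with $[0,1]$. Any two product structures on $\Sigma\times[0,1]$ give homotopic, hence isotopic, identifications of its ends. So, after an isotopy near the boundary, our diffeomorphism extends over the regular neighbourhoods. We obtain a diffeomorphism $\phi\colon(Y,L_-)\to(Y,L_+)$ fixing $\partial Y$. This proves (1).

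Part (2) follows from Cerf's theorem \cite{Cerf}: an orientation-preserving diffeomorphism of $S^3$ is isotopic to the identity, and so is a diffeomorphism of $D^3$ relative to the boundary.

For (3), decompose $X_\pm$ as in \eqref{eq:prime}. Filling the link back in expresses $Y$ as a connected sum. Since $Y$ is irreducible, exactly one summand is different from $S^3$.

Suppose that this summand is $Z_-$. Then $Z_+\cong Z_-$ is the non-trivial summand on the other side, and both links lie in balls. By Proposition~\ref{prop:pieces} and Cerf's theorem they define isotopic links in $S^3$. Any two balls in $Y$ are isotopic, and so $L_-$ and $L_+$ are isotopic in $Y$.

Otherwise, there is a summand $Q=Q_i^-$ whose fundamental group surjects onto $\pi_1(Y)$. It is irreducible with toral boundary, and it is not a solid torus because $\pi_1(Y)$ is not cyclic. So its boundary is incompressible, and $Q$ is itself a piece. By construction, $\phi$ induces $f$ on $\pi_1(Q)$ up to conjugation. Since $W\subset Y\times[0,1]$, the map $f$ commutes, up to conjugation, with the projections $G_\pm\to\pi_1(Y)$. It follows that $\phi$ induces an inner automorphism of $\pi_1(Y)$. As $Y$ is aspherical, $\phi$ is homotopic to the identity, and by (T5) it is isotopic to the identity.
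\end{proof}

\subsection{Degree one maps}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
A degree one map is surjective on fundamental groups. So $Y$ and $Y'$ lie on a cycle as in Theorem~\ref{thm:cycle}. All the manifolds in this cycle then have fundamental group isomorphic to $\pi_1(Y)$, and so they are aspherical by (T1) and (T2). The cobordisms in the cycle have equal ends. The degree one maps induce isomorphisms on $\pi_1$, and by (T3) they are homotopic to orientation-preserving diffeomorphisms.
\end{proof}

\subsection{A cobordism with equal ends which is not an $h$-cobordism}

\begin{Ex}\label{ex:self}
Let $X$ be a four-ball with two $1$-handles $a$ and $b$. Attach a third $1$-handle $x$, and put $w=(xa)x(xa)^{-1}$. Then attach a $2$-handle along a knot which represents $b^{-1}w$ and runs exactly once over $b$. It cancels $b$, so the result is diffeomorphic to $X$ and has fundamental group free on $a$ and $x$.

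The two new handles form a ribbon cobordism $W$ from $\#^2(S^1\times S^2)$ to itself. It is an integral homology cobordism, since $x$ has exponent sum one in $b^{-1}w$. The map $\iota_+$ is an isomorphism, while the image of $\iota_-$ is generated by $a$ and $w$.

For $n\neq0$ the word $w^n=xax^na^{-1}x^{-1}$ is reduced, and it begins with $x$ and ends with $x^{-1}$. So no cancellation occurs in an alternating product of powers of $a$ and $w$, and such a product is never equal to $x$. Thus $\iota_-$ is not surjective. In particular, the diffeomorphism in Theorem~\ref{thm:rigid} cannot always be chosen to induce $f$.
\end{Ex}

\end{document}
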